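\documentclass[oribibl,orivec]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\title{Canonisation Is Necessary for a\\Relativising Logic for Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\spnewtheorem*{namedtheorem}{Theorem}{\bfseries}{\itshape}
\spnewtheorem*{namedlemma}{Lemma}{\bfseries}{\itshape}
\spnewtheorem*{namedproposition}{Proposition}{\bfseries}{\itshape}

\newcommand{\PT}{\mathrm P}
\newcommand{\AC}{\mathrm{AC}^0}
\newcommand{\FO}{\mathrm{FO}[+,\times]}
\newcommand{\FOp}{\mathrm{FO}[+,\times,\mathrm{Mod}_p]}
\newcommand{\GG}{\mathcal G}
\newcommand{\id}{\mathrm{id}}
\begin{document}
\maketitle
\raggedbottom

\begin{abstract}
We prove a converse to the fact that canonical forms give logics for
complexity classes. Graphs have a polynomial-time canonical form if and
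only if, for every oracle \(A\), some logic captures \(\PT^A\) on
unordered graphs. Decidable oracles suffice, and the logic may depend on
the oracle. Thus Gurevich's conjecture holds relative to some oracle
exactly when canonisation is not possible in polynomial time. Any
relativising refutation of the conjecture puts graph isomorphism in
\(\PT\). If sentences need not come with time bounds, logics for all
\(\PT^A\) still put graph isomorphism in \(\mathrm{ZPP}\) and give
canonising circuits of polynomial size. At constant depth we need no
oracle. Unless the tautologies have a polynomially optimal proof system,
there is no logic for uniform \(\AC\), and none for uniform \(\AC[p]\)
at any prime \(p\).
\end{abstract}

\section{Introduction}

A path on three vertices has three adjacency matrices. Suppose that a
black box is promised to accept all three or none. Asking it about the
matrix in hand gives the right answer if the promise holds, and an answer
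that depends on the labelling if it fails. Asking about the least of the
three matrices gives the right answer in the first case and is
independent of the labelling in both. We show that every polynomial-time
method with these two guarantees yields a canonical form.

\citet{CH} asked for an effective language for the polynomial-time
properties of unordered structures. \citet{Gurevich} defined what it
means for a logic to capture such a class and conjectured that none
captures \(\PT\). Fixed-point logic does so in the presence of an order
\citep{Immerman,Vardi}, so a polynomial-time canonical form would refute
the conjecture. Canonisation is the route by which \citet{GroheMinor}
captures \(\PT\) on classes with an excluded minor, and by which
\citet{GT} capture \(\PT^{\mathrm{Mod}_p\mathrm P}\) on all graphs. Rank
logic and choiceless polynomial time were proposed as direct solutions,
and both fall short \citep{Lichter,OpenAI}.

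Could some other logic avoid canonisation? It is open whether a logic
for \(\PT\) implies a polynomial-time canonical form, or even a
polynomial-time isomorphism test \citep[Section~1.4]{GroheChordal}.
Our first theorem proves both implications for logics that exist
relative to every oracle.

\begin{namedtheorem}[Capture and canonisation]\hypertarget{th:main}{}
The following are equivalent.
\begin{enumerate}
\item[(i)] Finite simple graphs have a canonical form computable in
deterministic polynomial time.
\item[(ii)] One set of clocked oracle machines is a logic for \(\PT^A\)
for every oracle \(A\).
\item[(iii)] For every decidable oracle \(A\) there is a logic for
\(\PT^A\).
\end{enumerate}
\end{namedtheorem}

Statement (i) mentions no oracle. Statement (iii) places no restriction
on the form of the logics and assumes no relation between them. A
diagonal argument extracts from (iii) one machine with the two guarantees
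above. We use that machine to replace an isomorphism oracle by a table of
polynomial size, one individualised vertex at a time. This puts
isomorphism in \(\PT\). We then offer the machine the copies of the input
that lie below a threshold. A binary search for a threshold at which its
answer changes ends at a canonical copy.

\citet{DD} studied Gurevich's conjecture under relativisation and gave an
oracle relative to which \(\PT\) has a logic although
\(\PT\ne\mathrm{NP}\). The theorem determines when there is an oracle
relative to which \(\PT\) has no logic. \citet{LS} derive canonisation
from definable isomorphism within one particular logic. Here the logic is
arbitrary and the isomorphism test is part of the conclusion. Our
diagonal argument follows those for classes without complete problems
\citep{Sipser,HH}, and the comparison of two oracle computations follows
\citet{BI}. Alternating learning with downward self-reduction is an idea
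of \citet{IW}.

Gurevich's definition asks for a time bound together with each evaluation
algorithm. The question is also posed without that requirement, and
\citet{NRV} compare its variants. We call the weaker notion an
\emph{unclocked logic}.

\begin{namedtheorem}[Capture without clocks]\hypertarget{th:unclocked}{}
Suppose that \(\PT^A\) has an unclocked logic for every decidable \(A\).
Then graph isomorphism is in \(\mathrm{ZPP}\), and graphs have a canonical
form computable by circuits of polynomial size.
\end{namedtheorem}

\paragraph*{When no oracle is needed.}
Constant-depth circuits cannot count, and we can use this weakness in
place of a black box. A propositional proof system is \emph{polynomially
optimal} if the proofs of every other system can be translated into it in
polynomial time \citep{KP}. It is a standard conjecture that no such
system exists.

\begin{namedtheorem}[Constant depth]\hypertarget{th:depth}{}
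Suppose that there is no polynomially optimal propositional proof system,
and fix a prime \(p\). Then no recursively enumerable set of invariant
\(\FOp\) sentences defines all graph properties in uniform \(\AC\).
In particular, neither uniform \(\AC\) nor uniform \(\AC[p]\) has a logic.
\end{namedtheorem}

\citet{CF10,CF12} showed that one particular logic is an unclocked logic
for \(\PT\) exactly when a polynomially optimal proof system exists. At
constant depth the theorem excludes every logic. If \(\mathrm{NE}\) is
contained in the linear time hierarchy, then \(\AC\) does have a logic
\citep[Section~1.1]{CMY}. Removing our hypothesis would therefore settle
an open separation.

We first construct the machine with the two guarantees and obtain a
canonical form from it. We then treat logics without clocks, followed by
constant depth. The final section states what is left open.

\section{Logics and labelled graphs}

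Write \(I_n=\{0,\ldots,n-1\}\), and let \(\GG_n\) be the set of simple
graphs on \(I_n\). For \(G\in\GG_n\), let \([G]\subseteq\GG_n\) be its
isomorphism class. A set of graphs is \emph{closed} if it is a union of
such classes. A \emph{graph property} is a closed subset of
\(\bigcup_n\GG_n\). A \emph{canonical form} sends each \(G\) to a member
of \([G]\) that depends only on \([G]\). Machines receive graphs as
adjacency matrices.

A \emph{logic for \(\PT^A\)} has a decidable set of sentences, each
defining a graph property. Every graph property in \(\PT^A\) must be
defined by some sentence. An algorithm must translate each sentence into
a polynomially clocked oracle machine that decides its property with
oracle \(A\) \citep{Gurevich,DD}. Only the range of the translation
matters. We therefore identify a logic with a recursively enumerable set
of clocked machines that, with oracle \(A\), decide exactly the graph
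properties in \(\PT^A\). Given such a set, the positions in its
enumeration serve as sentences. In an \emph{unclocked logic} each machine
runs in polynomial time with oracle \(A\), but no bound is supplied.
When \(A\) is decidable, allowing the translation to consult \(A\)
changes neither notion.

Uniform \(\AC\) consists of the sets defined in first-order logic with
arithmetic on \(I_n\), written \(\FO\). Adding a quantifier that counts
elements modulo \(p\) gives \(\FOp\) and uniform \(\AC[p]\) \citep{BIS}.
A sentence is \emph{invariant} if the set of graphs it defines is closed.
A logic for either class is a recursively enumerable set of invariant
sentences of the corresponding kind that defines all graph properties in
the class.

We code a graph with vertex colours in \(\mathbb N\) by attaching \(c+2\)
new leaves to each vertex of colour \(c\). The new leaves are precisely
the vertices of degree one. Two codes are thus isomorphic exactly when
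the coloured graphs are. In polynomial time we can recognise a copy of a
code and recover the coloured graph up to isomorphism. A \emph{marked
graph} \((G,v_1,\ldots,v_j)\), with distinct \(v_i\), has colour \(i\) on
\(v_i\) and colour zero elsewhere. A \emph{tuple} \((X_1,\ldots,X_m)\) of
graphs is their disjoint union with colour \(i\) on \(X_i\). We identify
marked graphs and tuples with their codes.

\section{A filter from a family of logics}\hypertarget{sec:filter}{}

Consider a polynomially clocked machine \(M\) with input \(G\in\GG_n\),
oracle \(B\subseteq\GG_n\) and output in \(\{0,1,?\}\). We impose two
conditions at order \(n\).
\begin{description}
\item[Correctness.] If \(B\) is closed, then \(M^B(G)=1\) for \(G\in B\)
and \(M^B(G)=0\) for \(G\notin B\).
\item[Consistency.] For every \(B\), closed or not, there are no
isomorphic \(G,H\) with \(M^B(G)=1\) and \(M^B(H)=0\).
\end{description}
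A \emph{filter} is a machine that satisfies both conditions at every
order. It is \emph{total} if it never outputs \(?\). A total filter gives
equal answers on isomorphic inputs under every oracle. Failure at
finitely many orders is harmless, since at those orders the machine can
find the least copy of its input by exhaustive search and query it.

\begin{namedproposition}[Extracting a filter]\hypertarget{prop:filter}{}
If \(\PT^A\) has a logic for every decidable \(A\), there is a total
filter. If it has an unclocked logic for every decidable \(A\), there is
a filter.
\end{namedproposition}
\begin{proof}
Suppose that there is no total filter. Code pairs \(\langle e,G\rangle\)
by strings whose length is at least the order of \(G\), and put
\(A_e=\{G:\langle e,G\rangle\in A\}\). Let \(W_0,W_1,\ldots\) be the
recursively enumerable sets of clocked oracle machines with outputs in
\(\{0,1\}\). Enumerate all pairs \((e,M)\) with \(M\in W_e\). We build
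\(A\) by treating one pair at each stage.

A stage starts with a bound \(\ell\) and a set \(A'\) of strings of
length at most \(\ell\). Membership up to that length is final. For
\(G\in\GG_n\) and \(B\subseteq\GG_n\), let \(M_*^B(G)\) be the result of
running \(M\) on \(G\) with oracle
\[
                 A'\cup\{\langle e,H\rangle:H\in B\}.
\]
The machine \(M_*\) fails correctness or consistency at some order
\(n>\ell\), since otherwise a finite correction would make it a total
filter. Search for such an \(n\), together with a set \(B\) and the one
or two inputs that witness the failure. Add \(\langle e,H\rangle\) to
\(A'\) for each \(H\in B\). Raise \(\ell\) above \(n\) and above the
lengths of all strings that were added or were queried in the witnessing
computations. Later stages then preserve those computations, and
\(A_e\cap\GG_n=B\). Every search ends and \(\ell\) grows without bound, so
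\(A\) is decidable.

Fix \(e\). If some stage for \(e\) witnessed inconsistency, then a machine
in \(W_e\) distinguishes two isomorphic graphs under \(A\). Otherwise
every stage for \(e\) witnessed incorrectness and used a closed set. In
that case \(A_e\) is a graph property, decided by a single query to
\(A\), and every machine in \(W_e\) errs on it. In neither case is
\(W_e\) a logic for \(\PT^A\).

For the second assertion, suppose that there is no filter. Let \(W_e\)
range over recursively enumerable sets of arbitrary oracle machines, and
enumerate triples \((e,M,c)\) with \(M\in W_e\) and \(c\in\mathbb N\).
Let \(M_*\) output \(?\) if \(M\) has not answered after \(n^c+c\) steps.
The stages are otherwise unchanged. An inconsistency again gives two
halting computations that distinguish isomorphic graphs. If no stage for
\(e\) witnesses one, then \(A_e\) is a graph property that no
\(M\in W_e\) decides within any of the bounds \(n^c+c\).
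\end{proof}

\section{A canonical form from a total filter}\hypertarget{sec:canon}{}

A filter may query graphs that are not isomorphic to its input, and its
correctness tells us about closed oracles only. To use it on \(G\) we
need to supply the oracle \([G]\). We therefore begin with the
isomorphism problem.

\subsection{Learning one vertex at a time}

Fix \(G\) with vertices \(v_1,\ldots,v_n\). For \(0\le j\le n\), put
\(G_j=(G,v_1,\ldots,v_j)\) and \(C_j=[G_j]\). The \emph{candidates} at
level \(j\ge1\) are the graphs \((G,v_1,\ldots,v_{j-1},v)\) with \(v\)
unmarked in \(G_{j-1}\). There are at most \(n\) of them, and their codes
have the same order. A \emph{selector} at level \(j\) is an algorithm
that decides membership in \(C_j\) for every copy of a candidate. On
other inputs it may give either answer.

\begin{namedlemma}[Descent]\hypertarget{lem:descent}{}
Given selectors at levels \(j+1,\ldots,n\), membership of an arbitrary
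graph in \(C_j\) can be decided in polynomial time with at most \(n^2\)
selector calls. A positive answer is correct even if the selectors err.
\end{namedlemma}
\begin{proof}
Reject unless the input is a copy of a marked graph
\((H,w_1,\ldots,w_j)\) with \(H\) of order \(n\). For
\(i=j+1,\ldots,n\), let \(w_i\) be the first unmarked vertex \(w\) for
which the selector at level \(i\) accepts \((H,w_1,\ldots,w_{i-1},w)\).
Reject if there is none. At the end, accept exactly when
\(v_i\mapsto w_i\) is an isomorphism from \(G\) to \(H\).

The last test certifies every positive answer. Conversely, suppose that
\((H,w_1,\ldots,w_{i-1})\in C_{i-1}\). Each extension by one marked vertex
is then a copy of a candidate, and at least one extension lies in
\(C_i\). The selector therefore finds an extension in \(C_i\). By
induction, an input in \(C_j\) leads to a member of \(C_n\) and is
accepted.
\end{proof}

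The lemma gives a selector at level \(j\), but nesting these selectors
would take exponential time. A filter lets us replace each of them by a
table.

\begin{namedlemma}[Isomorphism from a total filter]\hypertarget{lem:iso}{}
If there is a total filter, graph isomorphism is in \(\PT\).
\end{namedlemma}
\begin{proof}
Let \(M\) be the filter, and let \(d=n^{O(1)}\) bound its running time on
all marked versions of graphs of order \(n\). We construct selectors at
levels \(j=n,\ldots,1\) in turn.

Run \(M\) with oracle \(C_j\) on each candidate at level \(j\), answering
its queries by \hyperlink{lem:descent}{descent}. Let \(S_j\) be the set of
queries answered positively in these runs. It has at most \(nd\) members.
The selector at level \(j\) runs \(M\) with oracle \(S_j\).

The oracles \(S_j\) and \(C_j\) agree on every query in the recorded runs.
Since \(C_j\) is closed, correctness shows that \(M^{S_j}\) accepts
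exactly the candidates in \(C_j\). Totality and consistency extend this to
every copy of a candidate, although \(S_j\) need not be closed. Thus
\(M^{S_j}\) is a selector.

A call to this selector takes \(d\) steps of \(M\) with lookups in one
table. It calls no other selector. Each table is built from at most
\(nd\) membership tests, so all tables together need at most \(n^4d\)
selector calls. Descent at \(j=0\) now decides isomorphism with \(G\).
\end{proof}

\subsection{Searching for a threshold}

\begin{proof}[Capture and canonisation]
Assume (i). Take all clocked oracle machines, and apply each to the
canonical form of its input. Under any oracle \(A\) these compositions
decide graph properties in \(\PT^A\). A machine that already decides a
graph property keeps its answers. This proves (ii), which implies (iii).

Assume (iii). \hyperlink{prop:filter}{Extraction} gives a total filter
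\(M\), and \hyperlink{lem:iso}{the preceding lemma} gives a
polynomial-time isomorphism test. Identify \(\GG_n\) with the integers
below \(2^b\), where \(b=\binom n2\). For \(G\in\GG_n\) and
\(0\le t\le2^b\), put
\[
       B_t=\{H\in[G]:H<t\},\qquad f_G(t)=M^{B_t}(G).
\]
The isomorphism test answers queries to \(B_t\), so \(f_G(t)\) is
computable in polynomial time. The set \(B_t\) depends only on \([G]\)
and \(t\). By totality and consistency, the function \(f_G\) depends only
on \([G]\). The sets \(B_0=\varnothing\) and \(B_{2^b}=[G]\) are closed,
so \(f_G(0)=0\) and \(f_G(2^b)=1\).

Bisect this interval repeatedly, keeping value zero at the left end and
value one at the right. After \(b\) steps we have an integer \(t\) with
\(f_G(t)=0\) and \(f_G(t+1)=1\). No monotonicity is needed. The answers
differ, so \(B_t\ne B_{t+1}\), and hence \(t\in[G]\). The search reads only
values of \(f_G\), so every copy of \(G\) leads to the same \(t\). This is
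the required canonical form.
\end{proof}

For example, on the path with three vertices a filter could query all
three copies and take the majority. The search then returns the middle
copy.

\section{Logics without clocks}

Let \(M\) be a filter that need not be total. With a table as its oracle
it may answer \(?\), so the selectors above are no longer available.
Write \(Q(X)\) for the set of queries made by \(M^\varnothing(X)\).

\begin{namedlemma}[Intersecting queries]\hypertarget{lem:meet}{}
Let \(B\) be closed and \(Z\in B\). Let \(S\) be the set of queries
answered positively in the run of \(M^B(Z)\). Then \(Q(X)\) meets \(S\)
for every \(X\in[Z]\).
\end{namedlemma}
\begin{proof}
Otherwise \(M^S(X)=M^\varnothing(X)=0\), while \(M^S(Z)=M^B(Z)=1\). This
contradicts consistency.
\end{proof}

\subsection{Selecting by sampling}

The set \(Q(X)\) may also meet the tables of other classes. We pass to
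tuples, where there are too many classes for it to meet them all.

\begin{proof}[Isomorphism without clocks]
Take the filter \(M\) given by \hyperlink{prop:filter}{extraction}. We
construct randomised selectors at levels \(j=n,\ldots,1\), assuming for
now that all earlier selector calls were answered correctly. Descent
tells us which candidates at level \(j\) lie outside \(C_j\). Perform the
following construction for each such candidate \(G'\). Put \(D_0=C_j\) and
\(D_1=[G']\).

Consider tuples of \(m\) graphs, each with the order of the code of
\(G_j\). The clock \(d\) of \(M\) on these tuples is polynomial in \(n\)
and \(m\), so we can choose \(m=O(\log n)\) with \(2^m\ge2d\). For
\(s\in\{0,1\}^m\), let \(B_s\) consist of all copies of those tuples
\((X_1,\ldots,X_m)\) in which \(X_i\in C_j\) exactly when \(s_i=0\). These
sets are closed and pairwise disjoint, and descent decides membership in
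them. Let \(Z_s\in B_s\) have entry \(G_j\) where \(s_i=0\) and entry
\(G'\) where \(s_i=1\). Run \(M^{B_s}(Z_s)\) and store its set \(S_s\) of
positive queries.

Say that a tuple \(X\) \emph{passes test \(s\)} if \(Q(X)\) meets
\(S_s\). By \hyperlink{lem:meet}{the intersection lemma}, every tuple in
\(D_{s_1}\times\cdots\times D_{s_m}\) passes test \(s\). The tables are
disjoint, so any one tuple passes at most \(d\) tests. Hence some test
is passed by at most half of \(D_0^m\).

For a graph \(X\), let \(\pi_{s,i}(X)\) be the probability that a uniform
tuple from
\[
       D_{s_1}\times\cdots\times D_{s_{i-1}}\times[X]\times D_0^{m-i}
\]
passes test \(s\). This number depends only on \([X]\). For the test just
found, replace the factors of \(D_0^m\) one at a time by the
\(D_{s_i}\). The probability rises from at most \(1/2\) to one. Thus, for
some \(s\) and \(i\),
\[
                  \pi_{s,i}(G')-\pi_{s,i}(G_j)\ge\frac1{2m}.
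\]

On input \(X\), the selector estimates
\(\pi_{s,i}(X)-\pi_{s,i}(G_j)\) to within \(1/(8m)\) for all \(G'\),
\(s\) and \(i\). It samples each class by relabelling a representative at
random. It accepts if all estimates are below \(1/(4m)\). The true
differences vanish for \(X\in C_j\). For a copy of any candidate outside
\(C_j\), one of them is at least \(1/(2m)\). Polynomially many samples
make the error probability exponentially small.

The selector uses only the candidates and polynomially many stored tables.
As before, the entire construction makes polynomially many selector
calls, so with high probability none of them errs. Descent therefore
tests isomorphism in randomised polynomial time, and its positive answers
are always correct.

To certify a negative answer for \(G,H\in\GG_n\), simulate \(M^{[G]}\) on
both graphs using this test, giving repeated queries the same answer. If
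the outputs are one and zero, consistency proves that \(G\not\cong H\),
even if some queries were answered wrongly. For nonisomorphic inputs
these outputs occur with high probability. Repeating until either answer
is certified puts graph isomorphism in \(\mathrm{ZPP}\).
\end{proof}

\subsection{Merging the copies}

We now move all copies of a graph by the same random maps until they
coincide, as in the couplings of \citet{PW}.

\begin{proof}[Canonising circuits]
Let \(d\) be the clock of \(M\) at order \(n\). For \(X\in\GG_n\), let
\(R(X)\) be the set of members of \([X]\) queried by
\(M^\varnothing(X)\) or by \(M^{[X]}(X)\). Then \(|R(X)|\le2d\), and
\hyperlink{lem:meet}{the intersection lemma} shows that \(R(X)\) meets
\(R(Y)\) whenever \(X\cong Y\). Since graph isomorphism is in
\(\mathrm{ZPP}\), the map \(R\) has circuits of polynomial size.

Let \(K\) be a power of two with \(8d\le K<16d\). Choose
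\(h:\GG_n\to I_K\) from a pairwise independent family, such as the affine
maps over \(\mathbb F_2\). Move each \(X\) to the least member of \(R(X)\)
with hash value zero, leaving it in place if there is none. This move
preserves isomorphism classes.

For \(X\cong Y\), fix \(Z\in R(X)\cap R(Y)\). Both graphs move to \(Z\) if
it is the only member of \(R(X)\cup R(Y)\) with hash value zero. This has
probability at least \(1/K-4d/K^2\ge1/(2K)\). After \(2Kn^2\) moves with
independent hash functions, the pair remains apart with probability at
most \(e^{-n^2}\). There are at most \(2^{n^2}\) pairs. Some sequence of
hash functions therefore merges every isomorphism class into one of its
members. Build that sequence into the circuit.
\end{proof}

\section{Constant depth without an oracle}

Fix a prime \(p\). Given a nondeterministic machine \(N\), we construct
structures that certify a disjunction: a set \(U\) has one of two
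widely separated sizes, or \(N\) accepts the empty input. If \(N\) never
accepts, an invariant sentence tells the two sizes apart. If it accepts
quickly, we can pass from one size to the other in steps that no
invariant sentence detects. Hiding which disjunct holds is a device of
\citet{FLS}. \citet{Ilango} combines it with the absence of optimal proof
systems in a cryptographic setting. Here the hiding comes from circuit
lower bounds and invariance, as in the locality proofs of \citet{AMSS}.

\subsection{A network of bijections}

For \(n\ge2\), the Cook--Levin tableau gives a formula \(\Phi_n\) in
conjunctive normal form that is satisfiable exactly when \(N\) accepts the
empty input within \(n\) steps. Its clauses have bounded width. Its
variables and clauses are coded by tagged tuples of bounded length over a
linear order \(I\) of size \(n\), and their incidences are first-order
definable from that order. These bounds and definitions are computable
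from \(N\), as are all constants below that depend on \(N\).

Take indeterminates \(s\), \(u\), and \(y_x\) for each variable \(x\) of
\(\Phi_n\). For each clause \(c\), put
\[
 D_c=(u-s)(u-s^{16})\prod_{x\in c}(y_x-s-s)\prod_{\neg x\in c}(y_x-s).
\]
Multiply out without collecting terms. This gives \(D_c=D_c^+-D_c^-\),
where each side is a sum of monomials with coefficient one. Substitute
sets \(I\), \(U\) and \(Y_x\) for \(s\), \(u\) and \(y_x\), reading sums
as disjoint unions and products as Cartesian products. Call the resulting
sets of tagged tuples \(T_c^+\) and \(T_c^-\).

A \emph{network} consists of the linear order \(I\), sets \(U\) and
\(Y_x\), and a \emph{wire} for each clause \(c\). The wire is a sequence
of bijections
\[
 T_c^+\times\{0,1\}\longrightarrow W_{c,0}\longrightarrow\cdots
 \longrightarrow W_{c,n-1}\longrightarrow T_c^-\times\{0,1\}.
\]
The sets \(I,U,Y_x,W_{c,i}\) are pairwise disjoint, and only \(I\) is
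ordered. The universe may contain further elements that occur in no
relation. The indices \(x,c,i\) are represented by tuples over \(I\), and
each end of a wire uses one relation for each tag. Networks thus form a
first-order definable class in a finite vocabulary depending on \(N\).
The wires force every \(D_c\) to vanish at the sizes of the sets.

Call a network \emph{doubled} if the composite along each wire has the
form \(\beta\times\id\) with \(\beta:T_c^+\to T_c^-\). A doubled network
exists for any sizes at which all \(D_c\) vanish. Choose \(a\) so that
\(n^a\) elements suffice whenever \(|U|\le n^{16}+2n\) and all
\(|Y_x|\le4n\). Every network constructed below has universe \(I_{n^a}\).

Encode networks as simple graphs by the incidence encoding of
\citet[Section~3.1]{GT}. It sends isomorphic structures to isomorphic
graphs of polynomial size, and first-order formulas recover the structure
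on a subset of the vertices. For a fixed universe the vertex set is fixed,
and each adjacency bit is either constant or one bit of a relation. Let
\(G_n^0\) and \(G_n^1\) encode doubled networks with all \(|Y_x|=n\), and
with \(|U|=n\) and \(|U|=n^{16}\) respectively. For fixed \(N\) we can
construct them in time polynomial in \(n\).

\begin{namedlemma}[Separating the two sizes]\hypertarget{lem:separate}{}
If \(N\) never accepts the empty input, some invariant \(\FO\) sentence
distinguishes \(G_n^0\) from \(G_n^1\) for all sufficiently large \(n\).
\end{namedlemma}
\begin{proof}
In any network, assign \(x\) the value true exactly when \(|Y_x|=2n\).
Some clause \(c\) is false under this assignment, and none of its literal
factors in \(D_c\) vanishes. Hence \(|U|\in\{n,n^{16}\}\).

Let \(I_v\) be the vertex set of the input graph. For
\(X\subseteq I_v\), let \(\mu(X)\) be the least positive modulus at which
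the members of \(X\) have distinct residues. This number is definable in
\(\FO\), and \(\mu(X)\ge|X|\). Suppose that
\(|X|=n\ge\max(2,\log_2v)\). Every positive integer below \(\mu(X)\)
divides the product of the positive differences in \(X\), which is at most
\(2^{n^3/2}\). Since
\(\operatorname{lcm}(1,\ldots,2k)\ge\binom{2k}k\ge2^k\), we obtain
\(\mu(X)\le n^3+2<n^4\).

The sentence says that the decoded structure is a network, that
\(|I|\ge\max(2,\log_2v)\), and that \(\mu(U)<\mu(I)^4\). The second
condition is expressible because \(\FO\) can count up to \(\log_2v\)
\citep{DLM}. The first two conditions do not depend on the labelling.
When they hold we have \(n^4\le\mu(I)^4<n^{16}\), so the third is
equivalent to \(|U|=n\). The sentence is therefore invariant. Both
\(G_n^0\) and \(G_n^1\) satisfy the first two conditions for large \(n\).
\end{proof}

\subsection{Preservation along a satisfying assignment}

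Circuits in this subsection have unbounded AND, OR and
\(\mathrm{MOD}_p\) gates, as well as negations. Write \(|\xi|\) for the
number of ones in \(\xi\). We use the two parts of the lower bound of
\citet{Razborov} and \citet{Smolensky}. First, for a circuit of depth
\(d\) and size \(S\), and for any \(\ell\), there are polynomials over
\(\mathbb F_p\) of degree at most \(((p-1)\ell)^d\) that agree with its
outputs on all but a fraction \(S2^{-\ell}\) of the inputs. Second, if
\(\omega\ne0,1\) lies in a finite field, a polynomial of degree \(\Delta\)
over that field agrees with \(\omega^{|\xi|}\) on at most
\(\sum_{i\le n/2+\Delta}\binom ni\) points of \(\{0,1\}^n\).

Suppose that the outputs of a circuit indicate the residue of \(|\xi|\)
modulo a prime \(q\ne p\). For a primitive \(q\)th root of unity
\(\omega\) in characteristic \(p\), the function \(\omega^{|\xi|}\) is a
linear combination of these outputs. Taking
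\(\ell=\lceil\log_2 4S\rceil\) shows that such a circuit cannot have
depth \(d\) and size \(n^k\) once \(n\) is large. The threshold is
computable from \(d\) and \(k\), and it does not depend on \(q\).

The next lemma is a form of the known periodicity of symmetric functions
in these circuit classes \citep{Lu}. We prove the version we need.

\begin{namedlemma}[Periodicity]\hypertarget{lem:period}{}
From \(d\) and \(k\) one can compute \(n_0\) with the following property.
Let \(n\ge n_0\) be a power of \(p\). If the Boolean function
\(\xi\mapsto f(|\xi|)\) on \(\{0,1\}^{4n}\) has a circuit of depth \(d\)
and size \(n^k\), then \(f(n)=f(2n)\).
\end{namedlemma}
\begin{proof}
For \(0\le i\le n\), let \(F_i=(f(i),\ldots,f(i+3n))\). Given \(n\) bits
\(\xi\), we compute every entry of \(F_{|\xi|}\) by fixing the other
\(3n\) inputs. If the words \(F_i\) were distinct, comparison with each of
them would give \(|\xi|\) in constant depth and polynomial size. This is
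impossible for large \(n\). Two of them therefore agree, and \(f\) has a
period of at most \(n\) on the interval \([n,3n]\).

Let \(r\) be the least period on this interval. The block of length \(r\)
starting at \(n+i\), for \(0\le i\le n\), is the cyclic shift by \(i\) of
the block starting at \(n\). The \(r\) shifts are distinct, since
otherwise a proper divisor of \(r\) would be a period. Comparing blocks
computes \(|\xi|\) modulo \(r\). For large \(n\) it follows that \(r\) has
no prime factor other than \(p\). As \(r\le n\), it divides \(n\).
\end{proof}

\begin{namedlemma}[Preservation]\hypertarget{lem:preserve}{}
From \(N\) and an \(\FOp\) sentence \(\psi\) one can compute
\(n_0(N,\psi)\) with the following property. If \(\psi\) is invariant,
\(n\ge n_0(N,\psi)\) is a power of \(p\), and \(\Phi_n\) is satisfiable,
then \(\psi\) agrees on \(G_n^0\) and \(G_n^1\).
\end{namedlemma}
\begin{proof}
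The \emph{value} of a network is the truth value of \(\psi\) on its graph.
We use families of networks indexed by \(\xi\in\{0,1\}^{4n}\), in which
each bit of each relation depends on a number of bits of \(\xi\) bounded
in terms of \(N\). The value is then computed from \(\xi\) by a circuit of
depth \(d\) and size \(n^k\), with \(d,k\) computable from \(N\) and
\(\psi\). Take \(n_0\) from \hyperlink{lem:period}{the periodicity lemma}.

\emph{Changing a wire.} Fix everything except the bijections on the wire
for \(c\), and put \(T=T_c^+\times\{0,1\}\). Two wires with the same
composite differ by a relabelling of the sets \(W_{c,i}\). The value is
therefore a function \(g(\beta)\) of the composite \(\beta\).

Identify each \(W_{c,i}\) with \(T\), and take a permutation \(\gamma\) of
\(T\). Divide \(\xi\) into \(n\) blocks of four bits. Let the first \(n\)
bijections be \(\gamma\) raised to the sums of these blocks, and let the
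last be \(\beta\). The composite is \(\beta\gamma^{|\xi|}\), so
periodicity gives \(g(\beta\gamma^n)=g(\beta\gamma^{2n})\). Since
\(\beta\) is arbitrary, \(g\) is unchanged by composition with any
\(n\)th power. These powers include all transpositions if \(p\) is odd
and all cycles of length three if \(p=2\). Thus \(g\) is unchanged by even
permutations. Two doubled composites differ by a permutation
\(\sigma\times\id\), which is even. Changing one wire at a time shows that
the value of a doubled network depends only on the sizes of \(U\) and the
\(Y_x\).

\emph{Changing a size.} Fix all sizes except that of one set, which is
\(U\) or some \(Y_x\). Suppose that every \(D_c\) vanishes identically in
the remaining size. Take that set to be \(Z\cup\Xi\), where \(Z\) is fixed
and \(\Xi\) is the subset of \(4n\) further elements selected by \(\xi\).

First let \(\Xi\) contain all \(4n\) elements. A member of \(T_c^\pm\)
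consists of a monomial and one entry for each of its factors. Replace the
entries in \(\Xi\) by blanks, and call the result its \emph{shape}. The
number of shapes with \(\ell\) blanks is the coefficient of \(w^\ell\) in
\(D_c^\pm\) evaluated at size \(|Z|+w\). These coefficients agree on the
two sides. Pair the shapes with equally many blanks, and copy the erased
entries in order. This gives a bijection \(\beta_c:T_c^+\to T_c^-\) that
restricts to a bijection for every smaller \(\Xi\).

Build the network whose wires consist of identities followed by
\(\beta_c\times\id\). For smaller \(\Xi\), remove from all relations the
unselected elements and the wire elements that have an unselected entry.
The result is a doubled network, and each bit of its relations is constant
or a bounded conjunction of bits of \(\xi\). By the first step its value
depends only on \(|\xi|\). Periodicity shows that sizes \(|Z|+n\) and
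\(|Z|+2n\) give the same value.

\emph{Joining the two graphs.} Start with \(G_n^0\), and fix an assignment
satisfying \(\Phi_n\). While \(|U|=n\), the factor \(u-s\) makes every
\(D_c\) vanish identically in the \(y_x\). We may therefore raise
\(|Y_x|\) from \(n\) to \(2n\) for each true variable in turn. Each clause
now has a vanishing literal factor, so every \(D_c\) vanishes identically
in \(u\). Raise \(|U|\) from \(n\) to \(n^{16}\) in steps of \(n\). The
factor \(u-s^{16}\) then lets us return every \(|Y_x|\) to \(n\). We have
reached the sizes of \(G_n^1\) without changing the value.
\end{proof}

\subsection{Deciding bounded acceptance}

The \emph{bounded acceptance problem} asks, given \(N\) and \(m\) in
unary, whether \(N\) accepts the empty input within \(m\) steps.
\citet{CF10,CF12} proved that a polynomially optimal proof system exists
exactly when one algorithm decides this problem in time polynomial in
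\(m\) for each fixed \(N\). The polynomial may depend on \(N\)
arbitrarily.

\begin{proof}[Constant depth]
Suppose that a computable list \(\psi_1,\psi_2,\ldots\) of invariant
\(\FOp\) sentences defines all graph properties in uniform \(\AC\). Given
\(N\) and \(m\), let \(n\) be the least power of \(p\) with
\(n\ge\max(2,m)\). Run the following processes in parallel, giving process
\(i\) a share \(2^{-i-1}\) of the steps.

Process zero searches the computations of \(N\) breadth first to depth
\(m\). It accepts as soon as it finds an accepting computation and rejects
if there is none. Process \(i\ge1\) checks that \(n\ge n_0(N,\psi_i)\) and
evaluates \(\psi_i\) on \(G_n^0\) and \(G_n^1\). It rejects if the check
succeeds and the values differ. Otherwise it gives no answer.

Process zero always ends with the correct answer. If another process
rejects, \hyperlink{lem:preserve}{preservation} shows that \(\Phi_n\) is
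unsatisfiable, so this answer is also correct. Now fix \(N\). If it has an
accepting computation, process zero explores a number of configurations
bounded independently of \(m\). If it has none, some \(\psi_i\) is
equivalent to the sentence of \hyperlink{lem:separate}{the separation
lemma}. Process \(i\) then rejects in polynomial time for all large
\(m\). Hence a polynomially optimal proof system exists, contrary to the
hypothesis.
\end{proof}

\section{What remains for unrelativised polynomial time}

The proof of \hyperlink{th:main}{the first theorem} is unchanged if every
machine also has a fixed oracle \(O\), in which case the diagonal oracle
is decidable relative to \(O\). Thus \(\PT^{O\oplus A}\) has a logic for
every \(A\) exactly when a canonical form is computable in polynomial time
with \(O\). The matrix of \citet{GT} supplies such a form when \(O\) is
complete for \(\mathrm{Mod}_p\mathrm P\). Any weaker oracle that supports
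a relativising capture theorem must still compute a canonical form.

Our results do not decide Gurevich's conjecture itself. A logic for
\(\PT\) might exist without polynomial-time canonisation, but the proof
that it captures \(\PT\) would then fail relative to a decidable oracle.
We also leave open whether unclocked logics for all oracles give a
deterministic polynomial-time canonical form. At constant depth, the
argument stops at threshold circuits, which can count the sets in a
network exactly.

\begin{thebibliography}{99}

\bibitem[Anderson et~al.(2012)]{AMSS}
M.~Anderson, D.~van Melkebeek, N.~Schweikardt and L.~Segoufin.
Locality from circuit lower bounds.
\emph{SIAM J. Comput.} 41(6), 2012.

\bibitem[Barrington et~al.(1990)]{BIS}
D.~A.~M. Barrington, N.~Immerman and H.~Straubing.
On uniformity within \(\mathrm{NC}^1\).
\emph{J. Comput. Syst. Sci.} 41(3), 1990.

\bibitem[Blum and Impagliazzo(1987)]{BI}
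M.~Blum and R.~Impagliazzo.
Generic oracles and oracle classes. In \emph{FOCS}, 1987.

\bibitem[Chandra and Harel(1982)]{CH}
A.~Chandra and D.~Harel.
Structure and complexity of relational queries.
\emph{J. Comput. Syst. Sci.} 25(1), 1982.

\bibitem[Chen and Flum(2010)]{CF10}
Y.~Chen and J.~Flum.
On p-optimal proof systems and logics for PTIME. In \emph{ICALP}, 2010.

\bibitem[Chen and Flum(2012)]{CF12}
Y.~Chen and J.~Flum.
From almost optimal algorithms to logics for complexity classes via
listings and a halting problem. \emph{J. ACM} 59(4), 2012.

\bibitem[Chen et~al.(2022)]{CMY}
Y.~Chen, M.~M\"uller and K.~Yokoyama.
A parameterized halting problem, \(\Delta_0\) truth and the MRDP theorem.
arXiv:2211.06121, 2022.

\bibitem[Dahan and Dawar(2020)]{DD}
A.~Dahan and A.~Dawar.
Relativization of Gurevich's conjectures. arXiv:2002.03725, 2020.

\bibitem[Durand et~al.(2007)]{DLM}
A.~Durand, C.~Lautemann and M.~More.
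A simple proof of the polylog counting ability of first-order logic.
\emph{SIGACT News} 38(4), 2007.

\bibitem[Feige et~al.(1999)]{FLS}
U.~Feige, D.~Lapidot and A.~Shamir.
Multiple noninteractive zero knowledge proofs under general assumptions.
\emph{SIAM J. Comput.} 29(1), 1999.

\bibitem[Goenka and Thakkar(2026)]{GT}
V.~Goenka and A.~Thakkar.
Two primes suffice for definable graph canonisation.
arXiv:2611.29358, 2026.

\bibitem[Grohe(2010)]{GroheChordal}
M.~Grohe.
Fixed-point definability and polynomial time on chordal graphs and line
graphs. arXiv:1001.2572, 2010.

\bibitem[Grohe(2012)]{GroheMinor}
M.~Grohe.
Fixed-point definability and polynomial time on graphs with excluded
minors. \emph{J. ACM} 59(5), 2012.

\bibitem[Gurevich(1988)]{Gurevich}
Y.~Gurevich.
Logic and the challenge of computer science.
In \emph{Current Trends in Theoretical Computer Science}.
Computer Science Press, 1988.

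\bibitem[Hartmanis and Hemachandra(1988)]{HH}
J.~Hartmanis and L.~Hemachandra.
Complexity classes without machines: on complete languages for UP.
\emph{Theor. Comput. Sci.} 58, 1988.

\bibitem[Ilango(2025)]{Ilango}
R.~Ilango.
G\"odel in cryptography: effectively zero-knowledge proofs for NP with no
interaction, no setup, and perfect soundness. In \emph{FOCS}, 2025.

\bibitem[Immerman(1986)]{Immerman}
N.~Immerman.
Relational queries computable in polynomial time.
\emph{Inf. Control} 68, 1986.

\bibitem[Impagliazzo and Wigderson(2001)]{IW}
R.~Impagliazzo and A.~Wigderson.
Randomness vs time: derandomization under a uniform assumption.
\emph{J. Comput. Syst. Sci.} 63(4), 2001.

\bibitem[Kraj\'{\i}\v{c}ek and Pudl\'ak(1989)]{KP}
J.~Kraj\'{\i}\v{c}ek and P.~Pudl\'ak.
Propositional proof systems, the consistency of first order theories and
the complexity of computations. \emph{J. Symb. Log.} 54(3), 1989.

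\bibitem[Lichter(2023)]{Lichter}
M.~Lichter.
Separating rank logic from polynomial time. \emph{J. ACM} 70(2), 2023.

\bibitem[Lichter and Schweitzer(2022)]{LS}
M.~Lichter and P.~Schweitzer.
Choiceless polynomial time with witnessed symmetric choice.
arXiv:2205.14003, 2022.

\bibitem[Lu(2001)]{Lu}
C.-J. Lu.
An exact characterization of symmetric functions in
\(\mathrm{qAC}^0[2]\). \emph{Theor. Comput. Sci.} 261(2), 2001.

\bibitem[Nash et~al.(2005)]{NRV}
A.~Nash, J.~Remmel and V.~Vianu.
PTIME queries revisited. In \emph{ICDT}, 2005.

\bibitem[OpenAI(2026)]{OpenAI}
OpenAI.
Choiceless polynomial time with counting does not capture polynomial time.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem[Propp and Wilson(1996)]{PW}
J.~Propp and D.~Wilson.
Exact sampling with coupled Markov chains and applications to statistical
mechanics. \emph{Random Struct. Algorithms} 9, 1996.

\bibitem[Razborov(1987)]{Razborov}
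A.~Razborov.
Lower bounds on the size of bounded depth circuits over a complete basis
with logical addition. \emph{Math. Notes} 41(4), 1987.

\bibitem[Sipser(1982)]{Sipser}
M.~Sipser.
On relativization and the existence of complete sets.
In \emph{ICALP}, 1982.

\bibitem[Smolensky(1987)]{Smolensky}
R.~Smolensky.
Algebraic methods in the theory of lower bounds for Boolean circuit
complexity. In \emph{STOC}, 1987.

\bibitem[Vardi(1982)]{Vardi}
M.~Vardi.
The complexity of relational query languages. In \emph{STOC}, 1982.

\end{thebibliography}
\end{document}
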